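\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Born's Rule on Cauchy Surfaces\\ from a Single Locality Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
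Lienert and Tumulka derived Born's rule on Cauchy surfaces of Minkowski space-time from measurement postulates at equal times. They assumed both propagation locality and interaction locality, and they altered the collapse rule so that no particle is detected twice. We derive the rule with the ordinary collapse rule, as they conjectured one could, and in every globally hyperbolic space-time. Propagation locality alone suffices. Moreover, the evolution to curved surfaces need not be given: we characterize the equal-time evolutions that have a propagation local extension to all Cauchy surfaces, and prove that the extension is unique. Finally, we drop propagation locality and keep interaction locality, so that particles can be created from the vacuum. Then the curved Born rule holds for all states if and only if it holds for the vacuum state. In Minkowski space-time this is the case whenever the creation rate per 4-volume is bounded.
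\end{abstract}

\section{Introduction}

\subsection{The Curved Born Rule}

Let detectors for particles be spread along a Cauchy surface $\Sigma$. The \emph{curved Born rule} states that the configuration they find is $|\psi_\Sigma|^2$ distributed. The Born and collapse rules on the surfaces of constant time of one frame, called \emph{horizontal}, already fix the statistics of every experiment. So the curved rule has to be derived from them.

Lienert and Tumulka \cite{LT} gave such a derivation in Minkowski space-time. They start from a unitary evolution between all Cauchy surfaces, with (i) absolutely continuous configuration observables, (ii) a unique vacuum, and (iii) Hilbert spaces that factorize over disjoint regions. They further assume \emph{interaction locality} (IL), which forbids interaction between spacelike separated regions, and \emph{propagation locality} (PL), which forbids wave functions to spread faster than light. Their detectors sit on small horizontal pieces near $\Sigma$. A particle can cross several of these pieces, and they prevent repeated detection by changing the collapse rule: whatever has passed a piece is traced out and replaced by the vacuum. They conjecture that double detections would not affect the limit \cite[Sec.~1.2.3]{LT}.

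Lill and Tumulka \cite{LiT} gave a second derivation, using piecewise flat surfaces. It needs no removal of particles, but it postulates the Born and collapse rules on all spacelike hyperplanes. It also uses both (IL) and (PL), although its limiting step needs only (PL).

Here we keep the detectors of \cite{LT}, use only the unaltered horizontal rules, and determine which of the remaining hypotheses are needed.

\subsection{The Curved Born Rule as a Theorem}

\subsubsection{Dynamics}

We work in the Heisenberg picture. The dynamics is then a family of projection-valued measures (PVMs) on one Hilbert space $\Hilbert$. A \emph{horizontal evolution} provides a PVM $P_t$ for the configuration at each time $t$. A \emph{hypersurface evolution} provides a PVM $P_\Sigma$ for each Cauchy surface. We do not include (i)--(iii) in this notion. The curved Born distribution of a unit vector $\psi$ is $\Prob^\psi_\Sigma=\|P_\Sigma(\cdot)\psi\|^2$.

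\subsubsection{Detection Process}

Fix disjoint patches $\Delta_1,\dots,\Delta_r\subseteq\Sigma$. At each time $k\eps$ and for each $\ell$, we measure whether there is a particle in a horizontal piece $B_{k\ell}$ just above $\Delta_\ell$, and collapse the state accordingly. The outcome is $L\in\{0,1\}^r$, where $L_\ell=1$ means that some $B_{k\ell}$ has clicked. The curved Born rule is the assertion that, as $\eps\to0$, $L$ is distributed like the list of occupied patches under $\Prob^\psi_\Sigma$.

\subsubsection{Main Results}

The following statements hold in any globally hyperbolic space-time. Their precise form is given in Section~\ref{sec:thm}.

\medskip\noindent\textbf{Theorem~\ref{thm:PL}} (informal). \emph{(PL) alone implies the curved Born rule. The error at finite $\eps$ is at most the Born probability of a particle in a thin layer around the edges of the patches.}

\medskip\noindent\textbf{Theorem~\ref{thm:ext}} (informal). \emph{A horizontal evolution extends to a hypersurface evolution with (PL) if and only if it has no superluminal propagation and its configuration observables commute at spacelike separation. The extension is unique.}

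\medskip\noindent\textbf{Theorem~\ref{thm:IL}} (informal). \emph{Assume (i)--(iii) and (IL), but not (PL). The curved Born rule holds for all states if and only if the probability of a click in the vacuum state of $\Sigma$ tends to zero.}

\medskip

Theorem~\ref{thm:PL} proves the conjecture on double detections and the extension to curved space-time expected in \cite[Sec.~1.1]{LT}. Together with Theorem~\ref{thm:ext}, it makes the curved Born rule a consequence of hypotheses that concern horizontal surfaces only. Theorem~\ref{thm:ext} also proves the uniqueness conjectured in \cite[Sec.~8]{LT}, up to the unitary equivalence of \cite[Sec.~3.2]{LT}. Theorem~\ref{thm:IL} admits particle creation from the vacuum, which (PL) excludes and which one wants to allow in field theory \cite[Sec.~7.4]{Tum}.

Section~\ref{sec:rem} contains remarks on related work. Section~\ref{sec:dyn} sets up the dynamics, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:det} defines the detection probabilities. The results are stated in Section~\ref{sec:thm} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:concl} lists what remains open.

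\section{Remarks}\label{sec:rem}

\begin{enumerate}
\item \emph{What is taken from \cite{LT,LiT}.} The framework, the detector geometry, and the idea of squeezing probabilities between those of shrunk and grown patches come from \cite{LT}. Strong convergence of the operators involved was proved in \cite{LiT} for the piecewise flat scheme. Our task is to control the measurements that do not commute, which in \cite{LT} are decoupled by the removal of particles.

\item \emph{One particle.} Localization observables of a single particle on Cauchy surfaces and achronal sets are studied in \cite{DRM,Cas}, and the one-body Born rule in curved space-time in \cite{RP}. Causal evolutions of probability measures, and their independence of the time function \cite{EM,Mil}, form a commutative one-particle counterpart of Theorem~\ref{thm:ext}.

\item \emph{Tools.} The central estimate for Theorem~\ref{thm:IL} says that missing a particle is at most as likely as a click in the vacuum (Proposition~\ref{prop:miss2}). It is in the spirit of the no-hiding theorem \cite{BP}. The telescoping arguments in Proposition~\ref{prop:false2} and Corollary~\ref{cor:BR} are of the kind used for quantum union bounds \cite{Sen,Gao}.
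\end{enumerate}

\section{Definitions Used for Hypersurface Evolution}\label{sec:dyn}

Let $\M$ be a smooth globally hyperbolic space-time of dimension at least 2. By \cite{BS05} we can write $\M=\RRR\times S$, where the first coordinate $t$ has timelike gradient, its level sets $\Sigma_t$ are Cauchy surfaces, and the vertical lines are timelike. We fix such a splitting and call subsets of the $\Sigma_t$ horizontal. As in \cite{LT}, a \emph{Cauchy surface} is a set met exactly once by every inextendible causal curve. It is the graph of a locally Lipschitz function on $S$.

Write $J^\pm$ for the causal future and past, and $J=J^+\cup J^-$. Sets $A,B$ are \emph{spacelike separated} if $J(A)\cap B=\emptyset$. The domain of dependence of $A\subseteq\Sigma$ is
\be
D(A)=\{y\in\M: J(y)\cap\Sigma\subseteq A\}=\M\setminus J(\Sigma\setminus A).
\ee
Disjoint subsets of $\Sigma$ have spacelike separated domains of dependence. We use the following facts. The first is standard \cite[Ch.~14]{ON}, and the other two follow from it by passing to convergent subsequences.
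\begin{itemize}
\item[(C1)] The causal relation is closed. For compact $K$, the sets $J^\pm(K)$ are closed and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact. The sets $J^\pm(\Sigma)$ are closed, cover $\M$, and intersect in $\Sigma$.
\item[(C2)] If $O$ is open in $\Sigma$, then $D(O)$ is open in $\M$.
\item[(C3)] If $y_n\to x$, $z_n\in J(y_n)$ and $t(y_n)-t(z_n)\to0$, then $z_n\to x$.
\end{itemize}

\subsection{Configuration Space}

Let $\Gamma(\Sigma)$ be the set of finite subsets of $\Sigma$, and $\overline\Gamma(\Sigma)$ the set of closed subsets. For $A\subseteq\Sigma$, let $\emptyset(A)$ be the set of configurations $q$ with $q\cap A=\emptyset$, and $\exists(A)$ its complement. The sets $\emptyset(O)$ with $O$ open form a $\cap$-stable family. We equip $\overline\Gamma(\Sigma)$ with the $\sigma$-algebra they generate; on $\Gamma(\Sigma)$ it induces the usual Borel $\sigma$-algebra. Subsets of null sets are treated as null sets. Given a PVM $P_\Sigma$, put
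\be
Q_\Sigma(A)=P_\Sigma(\emptyset(A)).
\ee
For compact $K$, $Q_\Sigma(K)$ is the supremum of the $Q_\Sigma(O)$ over open $O\supseteq K$.

If $P_\Sigma$ is concentrated on $\Gamma(\Sigma)$ and $A$ is Borel, then
\be\label{reg}
Q_\Sigma(A\setminus K)\to I\quad\text{strongly, as the compact set $K\subseteq A$ increases.}
\ee
Indeed, the finite measure $B\mapsto\int\#(q\cap B)(1+\#q)^{-1}\,\Prob^\psi_\Sigma(dq)$ is inner regular. So there are compact $K_1\subseteq K_2\subseteq\dots\subseteq A$ such that, for almost every $q$, $q\cap A\subseteq K_n$ for large $n$.

\subsection{Horizontal and Hypersurface Evolution}

\begin{defn}
A \emph{horizontal evolution} is a family of PVMs $P_t$ on $\Gamma(\Sigma_t)$, $t\in\RRR$, acting on $\Hilbert$. For Borel $B\subseteq\Sigma_t$ we write $Q(B)=P_t(\emptyset(B))$. A \emph{hypersurface evolution} extending it is a family of PVMs $P_\Sigma$ on $\overline\Gamma(\Sigma)$, one for each Cauchy surface, with $P_{\Sigma_t}=P_t$. It is \emph{finite} if each $P_\Sigma$ is concentrated on $\Gamma(\Sigma)$.
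\end{defn}

A hypersurface evolution in the sense of \cite{LT} gives a finite one in our sense: transport all PVMs to $\Hilbert_{\Sigma_0}$ with the unitaries $U_\Sigma^{\Sigma_0}$. The condition (PL) of \cite{LT}, applied to the set $\Sigma\setminus O$, gives the first of the following conditions.
\begin{itemize}
\item[(PL)] $Q_\Sigma(O)\le Q_{\Sigma'}(O')$ for all open $O\subseteq\Sigma$, $O'\subseteq\Sigma'$ with $O'\subseteq D(O)$.
\item[(HPL)] The same, for horizontal $\Sigma$ and $\Sigma'$ only.
\item[(LC)] \emph{Local commutativity.} $Q(K)$ and $Q(K')$ commute for spacelike separated compact horizontal sets $K,K'$.
\end{itemize}
By \eqref{reg}, (LC) extends to Borel sets. So does (HPL). Indeed, let $A\subseteq\Sigma_t$ and $B\subseteq D(A)$ be horizontal Borel sets. Then $Q(\Sigma_t\setminus K)\le Q(B)$ for every compact $K\subseteq\Sigma_t\setminus A$, and $Q(\Sigma_t\setminus K)\to Q(A)$ as $K$ increases.

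Only in connection with (IL) do we need (ii) and (iii). We list exactly what we use of them. A finite hypersurface evolution \emph{factorizes} if every $\Sigma$ carries the following structure.
\begin{itemize}
\item[(F1)] The range of $Q_\Sigma(\Sigma)$ is spanned by a unit vector $\Omega_\Sigma$.
\item[(F2)] There are von Neumann algebras $\sA_\Sigma(A)\ni Q_\Sigma(A)$ for Borel $A\subseteq\Sigma$. They increase with $A$, commute for disjoint sets, and $\sA_\Sigma(\emptyset)=\CCC I$.
\item[(F3)] For Borel $B\subseteq\Sigma$ there is a positive unital linear map $\EEE_B$ on $\sA_\Sigma(\Sigma)$ with
\be\label{E}
Q_\Sigma(B)\,X\,Q_\Sigma(B)=(\EEE_BX)\,Q_\Sigma(B).
\ee
It maps $\sA_\Sigma(A)$ into $\sA_\Sigma(A\setminus B)$ and is the identity on $\sA_\Sigma(\Sigma\setminus B)$. For disjoint $B,B'$, $\EEE_{B\cup B'}=\EEE_B\EEE_{B'}$.
\end{itemize}
In the setting of \cite{LT}, $\sA_\Sigma(A)$ consists of the operators acting on the tensor factor $\Hilbert_A$, and $\EEE_B$ is the partial expectation in the vacuum of $\Hilbert_B$. For fermions one takes the even operators. The identity $U_\Sigma^{\Sigma'}=I_A\otimes U_{\Sigma\setminus A}^{\Sigma'\setminus A}$ of \cite{LT} then implies:
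\begin{itemize}
\item[(IL)] For Borel $A\subseteq\Sigma\cap\Sigma'$, we have $Q_\Sigma(A)=Q_{\Sigma'}(A)$, $\sA_\Sigma(A)=\sA_{\Sigma'}(A)$ and $\sA_\Sigma(\Sigma\setminus A)=\sA_{\Sigma'}(\Sigma'\setminus A)$.
\end{itemize}
If $X\in\sA_\Sigma(G)$, then $\EEE_GX$ is a scalar. So \eqref{E} gives
\be\label{vac}
\langle\psi|X\psi\rangle=\langle\Omega_\Sigma|X\Omega_\Sigma\rangle\,\|\psi\|^2\qquad\text{for }X\in\sA_\Sigma(G),\ \psi\in\range Q_\Sigma(G).
\ee

Two further conditions refer to a single surface $\Sigma$. Call $x\in\Sigma$ \emph{regular} if $\Sigma$ has a spacelike tangent hyperplane at $x$.
\begin{itemize}
\item[(R)] $P_\Sigma$-almost every configuration consists of regular points.
\item[(BR)] \emph{Bounded creation rate.} For each compact $Z\subseteq\M$ there is a constant $c$ such that, for all horizontal Borel sets $B\subseteq Z\cap J^+(\Sigma)$,
\[
\|(I-Q(B))\Omega_\Sigma\|^2\le c\,\vol\bigl(J^-(B)\cap J^+(\Sigma)\bigr).
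\]
\end{itemize}
Condition (R) is trivial if $\Sigma$ is $C^1$ and spacelike. It also follows from axiom (i), the absolute continuity of $P_\Sigma$ relative to the metric volume of $\Sigma$. This is because $\Sigma$ is differentiable almost everywhere, and the volume element vanishes where the tangent hyperplane is lightlike. Under (PL), condition (BR) holds with $c=0$.

\subsection{Consequences of (PL) and of (IL)}

The next fact is an elementary topological analog of an extension theorem in \cite{BS06}.

\begin{prop}\label{prop:acausal}
A compact set $K$ without two distinct causally related points lies in a Cauchy surface.
\end{prop}

\begin{proof}
The set $W=\M\setminus J(K)$ is open and causally convex, so its components are globally hyperbolic. Each has a Cauchy surface \cite{Ger,BS05}; let $S_0$ be their union. We show that $K\cup S_0$ is a Cauchy surface. Let $\gamma$ be an inextendible causal curve. If $\gamma$ meets $K$, it does so once and misses $W$.

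Suppose $\gamma$ misses $K=J^+(K)\cap J^-(K)$. It lies in neither of the closed sets $J^\pm(K)$, as $t$ takes all real values on $\gamma$. Being connected, it therefore meets $W$. Its part in $W$ is connected and inextendible in $W$, and so meets $S_0$ exactly once.
\end{proof}

\begin{prop}\label{prop:LC}
(PL) implies (HPL) and (LC).
\end{prop}

\begin{proof}
Only (LC) needs proof. Choose a Cauchy surface $\Sigma\supseteq K\cup K'$. For every horizontal open $O\supseteq K$, (PL) gives $Q(O)\le Q_\Sigma(D(O)\cap\Sigma)\le Q_\Sigma(K)$. Hence $Q(K)\le Q_\Sigma(K)$. Exchanging the two surfaces gives equality, and likewise for $K'$. So $Q(K)$ and $Q(K')$ are both values of the PVM $P_\Sigma$.
\end{proof}

\begin{prop}\label{prop:incl}
Assume factorization and (IL). If $A\subseteq\Sigma$ and $A'\subseteq\Sigma'$ are Borel and $A\subseteq D(A')$, then $\sA_\Sigma(A)\subseteq\sA_{\Sigma'}(A')$. In particular, (LC) holds.
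\end{prop}

\begin{proof}
First let $X\in\sA_\Sigma(K)$ with $K\subseteq A$ compact, and put $B=\Sigma'\setminus A'$. Any compact $K'\subseteq B$ is spacelike separated from $K$, so both lie in a Cauchy surface $\Sigma''$. By (IL),
\[
X\in\sA_{\Sigma''}(K)\subseteq\sA_{\Sigma''}(\Sigma''\setminus K')=\sA_{\Sigma'}(\Sigma'\setminus K').
\]
Thus $\EEE_BX=\EEE_{B\setminus K'}X$, and \eqref{E} gives
\[
Q_{\Sigma'}(B\setminus K')\,X\,Q_{\Sigma'}(B\setminus K')=(\EEE_BX)\,Q_{\Sigma'}(B\setminus K').
\]
Letting $K'$ increase, we get $X=\EEE_BX\in\sA_{\Sigma'}(A')$ from \eqref{reg}.

A general $X\in\sA_\Sigma(A)$ is, by \eqref{reg} and \eqref{E}, the strong limit of the uniformly bounded operators $\EEE_{A\setminus K}X\in\sA_\Sigma(K)$. This proves the inclusion. For (LC), take $A=K$ and $A'=\Sigma_t\setminus K'$, where $K'\subseteq\Sigma_t$.
\end{proof}

As a by-product we obtain the conjecture in \cite[Sec.~3.3.1]{LT}.

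\begin{prop}
Assume factorization and (IL). If the vacuum space $\CCC\Omega_\Sigma$ does not depend on $\Sigma$, then (PL) holds, even for all Borel sets.
\end{prop}

\begin{proof}
If $A'\subseteq D(A)$, then $Q_{\Sigma'}(A')\in\sA_\Sigma(A)$. This projection has expectation 1 in $\Omega_\Sigma$, and by \eqref{vac} in every unit vector of $\range Q_\Sigma(A)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Particle Creation by an External Source}\label{sec:source}

In Minkowski space-time, let $\Hilbert$ be the bosonic Fock space over the space $\mathfrak h$ of solutions of the free Dirac equation. Write $1_A$ for the one-particle projection belonging to $A\subseteq\Sigma$. This is a factorizing evolution with (IL) and (PL) \cite[Sec.~4.1]{LT}.

Choose vectors $v_\Sigma\in\mathfrak h$ with $1_Av_\Sigma=1_Av_{\Sigma'}$ whenever $A\subseteq\Sigma\cap\Sigma'$. Conjugate the structure on each $\Sigma$ by the Weyl operator of $v_\Sigma$. Since Weyl operators factorize over disjoint regions, factorization and (IL) persist. In the new vacuum of $\Sigma$, a set $B\subseteq\Sigma'$ is occupied with probability
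\be\label{coh}
1-\exp\bigl(-\|1_B(v_{\Sigma'}-v_\Sigma)\|^2\bigr).
\ee

A bounded, compactly supported source $j\ne0$ in the Dirac equation corresponds, by Duhamel's formula, to
\[
v_\Sigma=\int dt\;e^{iHt}\,(1_{J^-(\Sigma)}\,j)(t,\cdot),
\]
with $H$ the Dirac Hamiltonian. The condition on the $v_\Sigma$ holds because the region between $\Sigma$ and $\Sigma'$ is spacelike separated from $\Sigma\cap\Sigma'$. As $v_{\Sigma_t}$ is not constant, (PL) fails.

For $B\subseteq\Sigma_t\cap J^+(\Sigma)$, only the source in $R=J^-(B)\cap J^+(\Sigma)$ contributes to $1_B(v_{\Sigma_t}-v_\Sigma)$. By the Cauchy--Schwarz inequality, \eqref{coh} is at most $T\|j\|_\infty^2\vol(R)$, where $T$ is the duration of the source. So (BR) holds.

\subsection{Interaction Locality Alone Is Not Enough}

In the same construction, let $\Sigma$ be a tilted hyperplane, and let $g\neq0$ be square integrable and supported in a ball $\Delta_1\subseteq\Sigma$. Let $v_{\Sigma'}$ be the solution with data $1_{\Sigma\cap\Sigma'}\,g$ on $\Sigma$. Then $v_{\Sigma_t}=0$ for all $t$, so the horizontal evolution is the free one.

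In the free vacuum no horizontal detector ever clicks. Yet $P_\Sigma$ assigns probability $1-e^{-\|g\|^2}>0$ to a particle in $\Delta_1$. So the condition on the vacuum in Theorem~\ref{thm:IL} is not automatic.

\subsection{Infinite Configurations}\label{sec:infinite}

In $1+1$ dimensions, let $X$ be the union of the line $x=0$ and the diamonds $|t|+|x|=2^{-n}$, $n\ge1$. Let $X_\xi$ be its translate by $(t,x)=(\xi/2,\xi)$. On $\Hilbert=L^2([0,1],d\xi)$, let $P_\Sigma(\mathcal S)$ be multiplication by the indicator of $\{\xi:X_\xi\cap\Sigma\in\mathcal S\}$.

Every point of $X_\xi$ lies on an inextendible causal curve in $X_\xi$, so (PL) holds. The set $X_\xi\cap\Sigma_t$ is finite unless $\xi=2t$, so the $P_t$ form a horizontal evolution. But on the line $t=x/2$ the configuration is always infinite. By the uniqueness in Theorem~\ref{thm:ext}, no finite extension with (PL) exists. This is why we allow closed sets as configurations.

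\section{Definitions Used for Detection Probabilities}\label{sec:det}

Fix a Cauchy surface $\Sigma$, and let $\pi:\M\to\Sigma$ be the vertical projection.

\begin{defn}
\emph{Patches} are nonempty, disjoint, relatively compact Borel sets $\Delta_1,\dots,\Delta_r\subseteq\Sigma$. They are \emph{admissible} if $Q_\Sigma(\inte\Delta_\ell)=Q_\Sigma(\overline{\Delta_\ell})$ for all $\ell$. For $L\in\{0,1\}^r$, $M(L)$ is the set of configurations that meet exactly those $\Delta_\ell$ with $L_\ell=1$.
\end{defn}

Under axiom (i), patches whose boundaries have volume zero are admissible. So this covers the admissible partitions of \cite{LT}.

For $\eps>0$, put $t_k=k\eps$ and, following \cite{LT},
\be
C_k=\Sigma\cap\{t_{k-1}<t\le t_k\},\quad B_k=\Sigma_{t_k}\cap J^+(C_k),\quad B_{k\ell}=B_k\cap\pi^{-1}(\Delta_\ell).
\ee
The \emph{step} $k$ runs from the first value $\kappa$ to the last value $m$ for which $C_k$ meets a patch. We call the $B_{k\ell}$ \emph{detectors} and write $B_k^*=\bigcup_\ell B_{k\ell}$.

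\begin{defn}
For $s_k=(s_{k1},\dots,s_{kr})\in\{0,1\}^r$ and a \emph{record} $s=(s_\kappa,\dots,s_m)$, let
\be
E_k(s_k)=\prod_{\ell:\,s_{k\ell}=0}Q(B_{k\ell})\prod_{\ell:\,s_{k\ell}=1}\bigl(I-Q(B_{k\ell})\bigr),\qquad V_s=E_m(s_m)\cdots E_\kappa(s_\kappa).
\ee
By the horizontal Born and collapse rules, the record $s$ has probability $\|V_s\psi\|^2$. Its outcome is $L(s)$ with $L_\ell(s)=\max_ks_{k\ell}$. The probability of outcome $L$ is $\langle\psi|T^\eps(L)\psi\rangle$, and that of no click in patch $\ell$ is $\langle\psi|Z_\ell^\eps\psi\rangle$, where
\be
T^\eps(L)=\sum_{s:\,L(s)=L}V_s^*V_s,\qquad Z^\eps_\ell=\sum_{L:\,L_\ell=0}T^\eps(L).
\ee
\end{defn}

We write $V_0$ for the operator of the record without clicks. For a factorizing evolution, the \emph{dark count probability} is
\be
p_\eps=1-\|V_0\Omega_\Sigma\|^2 .
\ee

\begin{defn}
The detectors of patch $\ell$ are \emph{confined} to an open set $O\supseteq\Delta_\ell$ if $B_{k\ell}\subseteq D(O)$ for all $k$. They \emph{cover} a set $A\subseteq\Delta_\ell$ if $J^+(A\cap C_k)\cap\Sigma_{t_k}\subseteq B_{k\ell}$ for all $k$.
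\end{defn}

\begin{prop}\label{prop:geom}
For $\eps\le1$ all detectors lie in one compact set. As $\eps\to0$, all limit points of the detectors of patch $\ell$ lie in $\overline{\Delta_\ell}$. For small $\eps$, these detectors are confined to any given open $O\supseteq\overline{\Delta_\ell}$ and cover any given compact $K\subseteq\inte\Delta_\ell$.
\end{prop}

\begin{proof}
The detectors lie over $\overline{\Delta_\ell}$ at bounded times. Each of their points is in the future of a point of $\Sigma$ that is less than $\eps$ earlier. By (C3), every limit point lies in $\Sigma$, and so in $\overline{\Delta_\ell}$. Confinement follows from (C2). Finally, by (C3) the sets $J^+(K\cap C_k)\cap\Sigma_{t_k}\subseteq B_k$ lie in the neighborhood $\pi^{-1}(\inte\Delta_\ell)$ of $K$ for small $\eps$.
\end{proof}

\section{Statement of the Main Results}\label{sec:thm}

\begin{thm}\label{thm:PL}
Let a hypersurface evolution satisfy (PL). For every Cauchy surface $\Sigma$, all admissible patches and all $L\in\{0,1\}^r$,
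\be\label{born}
T^\eps(L)\to P_\Sigma(M(L))\quad\text{strongly as }\eps\to0 .
\ee
More precisely, suppose that the detectors of each patch $\ell$ cover the open set $O_\ell^-$ and are confined to $O_\ell^+$. Then for every unit vector $\psi$,
\be\label{TV}
\frac12\sum_L\Bigl|\langle\psi|T^\eps(L)\psi\rangle-\Prob^\psi_\Sigma(M(L))\Bigr|\le\sum_{\ell=1}^r\Prob^\psi_\Sigma\bigl(\emptyset(O_\ell^-)\cap\exists(O_\ell^+)\bigr).
\ee
If no detector clicks, the collapse is also the expected one: $V_0\to P_\Sigma(M(0))$ strongly.
\end{thm}

\begin{thm}\label{thm:ext}
A horizontal evolution has an extension with (PL) if and only if it satisfies (HPL) and (LC). The extension is unique, and for open $O\subseteq\Sigma$ it is given by
\be\label{Qdef}
Q_\Sigma(O)=\bigwedge_{t\in\RRR}Q\bigl(D(O)\cap\Sigma_t\bigr),
\ee
where $\bigwedge$ denotes the projection onto the intersection of the ranges. Each $P_\Sigma$ is concentrated on compact sets. The extension is finite if the projections $\Pi_N=\bigwedge_tP_t(\#q\le N)$ tend strongly to $I$ as $N\to\infty$, in particular if the particle number is bounded or conserved.
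\end{thm}

\begin{thm}\label{thm:IL}
Let a finite hypersurface evolution factorize and satisfy (IL). Let $\Sigma$ be a Cauchy surface with admissible patches. Assume that (R) holds or that the patches have pairwise disjoint closures. Then \eqref{born} holds for all $L$ if and only if $p_\eps\to0$.
\end{thm}

\begin{cor}\label{cor:BR}
In Minkowski space-time with its standard splitting, the hypotheses of Theorem~\ref{thm:IL} and (BR) imply \eqref{born}.
\end{cor}

\section{Proofs}\label{sec:proofs}

We begin with a splitting of the detectors that is used for all three theorems and needs only (LC). Let $G\subseteq\Sigma$ be open or compact. Then $\Sigma\setminus G$ is $\sigma$-compact, so $D(G)$ is Borel. Put
\[
F_k=Q\bigl(B_k^*\cap D(G)\bigr).
\]
Define $E_k^\out(s_k)$ and $V_s^\out$ like $E_k(s_k)$ and $V_s$, but with the \emph{outer parts} $B_{k\ell}\setminus D(G)$ in place of the detectors. Then
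\be\label{split}
E_k(s_k)F_k=E_k^\out(s_k)F_k,\qquad [F_k,E_j^\out(s_j)]=0\quad\text{for }j\le k .
\ee
The first relation, and the second for $j=k$, are identities within the PVM $P_{t_k}$. For $j<k$, let $y$ be a point of an outer part at step $j$. It lies in $J^+(\Sigma\setminus G)$, so $J^+(y)$ misses $D(G)$. Also $J^-(y)$ misses $\Sigma_{t_k}$. Hence (LC) applies.

\subsection{Proof of Theorems~\ref{thm:PL} and \ref{thm:ext}}

By Proposition~\ref{prop:LC}, (HPL) and (LC) are necessary for an extension with (PL). From now on we assume only these two conditions, and take \eqref{Qdef} as the definition of $Q_\Sigma(O)$. We establish the properties of these projections, compare them with the detection process, and use that comparison to show that they commute.

\subsubsection{Supports in Space-Time}

Call $\psi$ \emph{empty at} $y$ if $Q(B)\psi=\psi$ for some open neighborhood $B$ of $y$ in $\Sigma_{t(y)}$. By (HPL), $\psi$ is then empty throughout the open set $D(B)$. So the set $\supp\psi$ of points at which $\psi$ is not empty is closed in $\M$. Using countable subcovers, we see that an open horizontal set $B$ satisfies $Q(B)\psi=\psi$ if and only if it misses $\supp\psi$. Moreover,
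\be\label{step}
y\in\supp\psi\quad\Longrightarrow\quad J(y)\cap\Sigma_\tau\cap\supp\psi\ne\emptyset\quad\text{for all }\tau,
\ee
since otherwise $y\in D(\Sigma_\tau\setminus\supp\psi)$, and $\psi$ would be empty at $y$.

\begin{prop}\label{prop:supp}
For open $O\subseteq\Sigma$, we have $Q_\Sigma(O)\psi=\psi$ if and only if $O\cap\supp\psi=\emptyset$.
\end{prop}

\begin{proof}
By \eqref{Qdef}, $Q_\Sigma(O)\psi=\psi$ means that $\supp\psi$ misses $D(O)$. So it suffices to show that every $y\in\supp\psi$ is causally related to a point of $\Sigma\cap\supp\psi$. By symmetry, assume $y\in J^+(\Sigma)$. Let $y_*$ minimize $t$ on the compact set $\supp\psi\cap J^-(y)\cap J^+(\Sigma)$. If $y_*\notin\Sigma$, then $y_*$ is an interior point of $J^+(\Sigma)$. By (C3), $J^-(y_*)\cap\Sigma_\tau\subseteq J^+(\Sigma)$ for $\tau$ slightly less than $t(y_*)$. Now \eqref{step} contradicts minimality.
\end{proof}

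It follows that $Q_{\Sigma_t}(O)=Q(O)$, that $Q_\Sigma(\emptyset)=I$, and that
\be\label{add}
Q_\Sigma\Bigl(\bigcup_iO_i\Bigr)=\bigwedge_iQ_\Sigma(O_i).
\ee
The inequalities (PL) also follow: if $\supp\psi$ misses $D(O)$, it misses every $O'\subseteq D(O)$.

We can already prove uniqueness. Let $Q'_\Sigma$ belong to any extension with (PL). Then $Q'_\Sigma(O)\le Q(D(O)\cap\Sigma_t)$ for all $t$, so $Q'_\Sigma(O)\le Q_\Sigma(O)$. Conversely, let $\psi\in\range Q_\Sigma(O)$. Each $x\in O$ lies in the open set $O_x=\Sigma\cap D(D(O)\cap\Sigma_{t(x)})$, and $Q'_\Sigma(O_x)\psi=\psi$ by (PL). Countably many $O_x$ cover $O$, so $Q'_\Sigma(O)\psi=\psi$. Thus $Q'_\Sigma(O)=Q_\Sigma(O)$, and these projections determine the PVM.

\subsubsection{No False Clicks and No Missed Particles}

The next two propositions hold for arbitrary patches, admissible or not.

\begin{prop}\label{prop:false1}
If $G\subseteq\Sigma$ is open and $\psi\in\range Q_\Sigma(G)$, then $V_s\psi=V_s^\out\psi$ for all $s$. In particular, $Z_\ell^\eps\psi=\psi$ if the detectors of patch $\ell$ are confined to $G$.
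\end{prop}

\begin{proof}
We have $F_k\psi=\psi$ for all $k$. By \eqref{split}, $F_k$ also fixes $E^\out_{k-1}(s_{k-1})\cdots E^\out_\kappa(s_\kappa)\psi$, so $E_k(s_k)$ acts on this vector as $E_k^\out(s_k)$. Induction on $k$ gives the first statement. If the outer parts of patch $\ell$ are empty, then $V_s^\out=0$ whenever $L_\ell(s)=1$.
\end{proof}

\begin{prop}\label{prop:miss1}
If the detectors of patch $\ell$ cover the open set $O$ and $L_\ell(s)=0$, then $V_s=V_sQ_\Sigma(O)$. In particular, $Z^\eps_\ell\le Q_\Sigma(O)$.
\end{prop}

\begin{proof}
Let $H_\tau=(\Sigma_\tau\cap D(O))\setminus J^+(\Sigma)$. This set is open in $\Sigma_\tau$, and every inextendible causal curve through it crosses $O$ at a time later than $\tau$. Fix $\chi\in\Hilbert$, and put $\chi_{m+1}=\chi$ and $\chi_k=E_k(s_k)\chi_{k+1}$. Then $\chi_\kappa=V_s^*\chi$.

\medskip\noindent\underline{Claim.} $Q(H_\tau)\chi_k=\chi_k$ for all $\tau\ge t_{k-1}$, and for all real $\tau$ if $k=\kappa$.

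\medskip\noindent\underline{Proof of the claim.} For $k=m+1$ the sets $H_\tau$ in question are empty, since $t\le t_m$ on $O$. Assume the claim for $k+1$.

For $\tau>t_k$, the set $H_\tau$ is spacelike separated from $B_k$, because $J^+(B_k)\subseteq J^+(\Sigma)$. So for all $\tau\ge t_k$, $Q(H_\tau)$ commutes with $E_k(s_k)$ and therefore fixes $\chi_k$. As $s_{k\ell}=0$, the projection $Q(B_{k\ell})$ fixes $\chi_k$ too.

Now let $t_{k-1}\le\tau<t_k$, and follow a causal curve from $H_\tau$ to its point $y'$ at time $t_k$. If $y'\notin J^+(\Sigma)$, then $y'\in H_{t_k}$. Otherwise the curve has crossed $O\cap C_k$, and $y'\in B_{k\ell}$ by the covering property. Thus
\[
H_\tau\subseteq D(H_{t_k}\cup B_{k\ell}),
\]
and (HPL) gives the claim. For $k=\kappa$ this argument works for all $\tau<t_\kappa$, since $t>t_{\kappa-1}$ on $O$.\hfill$\square$

\medskip
So $\supp\chi_\kappa$ misses $D(O)\setminus J^+(\Sigma)$. For $x\in O$ and $\tau$ slightly less than $t(x)$, the set $J(x)\cap\Sigma_\tau$ lies in $D(O)\setminus J^+(\Sigma)$, by (C2) and (C3). By \eqref{step}, $x\notin\supp\chi_\kappa$. Proposition~\ref{prop:supp} now gives $Q_\Sigma(O)V_s^*\chi=V_s^*\chi$.
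\end{proof}

\subsubsection{Construction of $P_\Sigma$}

\begin{prop}\label{prop:comm}
$Q_\Sigma(O)$ and $Q_\Sigma(G)$ commute for all open $O,G\subseteq\Sigma$.
\end{prop}

\begin{proof}
We may assume both sets are nonempty. Exhaust $O$ by nonempty, relatively compact open sets with $\overline{O_n}\subseteq O_{n+1}$, and $G$ likewise by sets $G_n$. Take $O_{n+1}$ as the only patch. By Proposition~\ref{prop:geom}, we can choose $\eps_n$ so small that the detectors cover $O_n$, are confined to $O$, and have their outer parts relative to $G$ inside $D(\Sigma\setminus\overline{G_n})$. The last is possible because all limit points of outer parts lie in $\Sigma\setminus G$.

Let $N_n$ be the resulting operator $V_0$. Each of its factors fixes $\range Q_\Sigma(O)$, and $N_n=N_nQ_\Sigma(O_n)$ by Proposition~\ref{prop:miss1}. Hence, by \eqref{add},
\[
N_n-Q_\Sigma(O)=N_n\bigl(Q_\Sigma(O_n)-Q_\Sigma(O)\bigr)\to0\quad\text{strongly.}
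\]

Let $\psi\in\range Q_\Sigma(G)$. Then $N_n\psi=N_n^\out\psi$ by Proposition~\ref{prop:false1}. The outer parts are spacelike separated from $D(G_n)$, so the factors of $N_n^\out$ commute with $Q_\Sigma(G_n)$. Thus $N_n\psi\in\range Q_\Sigma(G_j)$ for all $j\le n$. In the limit, $Q_\Sigma(O)\psi$ lies in $\bigcap_j\range Q_\Sigma(G_j)=\range Q_\Sigma(G)$. A projection that leaves the range of another invariant commutes with it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The construction of the PVM follows that of a random closed set from its void probabilities \cite[Ch.~1]{Mol}. Let $(U_i)$ be a countable base of relatively compact open sets of $\Sigma$. By Proposition~\ref{prop:comm}, the $Q_\Sigma(U_i)$ have a joint spectral measure on the space of 0-1-sequences $\omega$. Put
\[
q(\omega)=\Sigma\setminus\bigcup_{i:\,\omega_i=1}U_i .
\]
The set $q(\omega)$ misses an open set $O$ if and only if every $\overline{U_i}\subseteq O$ is covered by finitely many $U_j$ with $\omega_j=1$. This is a measurable condition. By \eqref{add}, it is equivalent, up to a null set, to $\omega_i=1$ for all $i$ with $\overline{U_i}\subseteq O$. The projection of that event is $Q_\Sigma(O)$. So the image $P_\Sigma$ of the spectral measure under $q$ satisfies $P_\Sigma(\emptyset(O))=Q_\Sigma(O)$. These PVMs form an extension with (PL).

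For compact $K\subseteq\Sigma_0$, (PL) gives $Q(\Sigma_0\setminus K)\le Q_\Sigma(\Sigma\setminus J(K))$. The left side tends to $I$ as $K$ increases, and $J(K)\cap\Sigma$ is compact. So almost every configuration on $\Sigma$ is compact.

It remains to exclude accumulation points when $\Pi_N\to I$. Suppose $q$ contains points $x_n\to x$ with $x_n\ne x$, and let $\tau=t(x)$. The compact sets $J(x_n)\cap\Sigma_\tau$ do not contain $x$ and shrink to $x$ by (C3). For any $N$, we can therefore find $N+1$ of them with pairwise disjoint open neighborhoods $G_0,\dots,G_N\subseteq\Sigma_\tau$. So $q\in\bigcap_{a=0}^N\exists(U_{i_a})$ for some basic sets $U_{i_a}\subseteq D(G_a)$.

By (PL), the projection of such an event is at most $I-Q(G_a)$ for each $a$. Hence it is at most $P_\tau(\#q>N)\le I-\Pi_N$. There are only countably many such events, so the same bound holds for their union. Letting $N\to\infty$ completes the proof.
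\end{proof}

\subsubsection{The Limit $\eps\to0$}

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
By uniqueness, the given PVMs are the ones just constructed. Propositions~\ref{prop:false1} and \ref{prop:miss1} give
\[
Q_\Sigma(O_\ell^+)\le Z_\ell^\eps\le Q_\Sigma(O_\ell^-).
\]
Let $\Pi=\prod_\ell\bigl(Q_\Sigma(O_\ell^+)+I-Q_\Sigma(O_\ell^-)\bigr)$, and let $\phi\in\range\Pi P_\Sigma(M(L))$. If $L_\ell=0$, then $Q_\Sigma(O_\ell^+)\phi=\phi$. If $L_\ell=1$, then $Q_\Sigma(O_\ell^-)\phi=0$. So in the state $\phi$ the outcome is $L$ with certainty, that is, $T^\eps(L')\phi=\delta_{LL'}\phi$.

Consequently, for every set $\Lambda$ of outcomes, the self-adjoint contraction
\[
X=\sum_{L\in\Lambda}\bigl(T^\eps(L)-P_\Sigma(M(L))\bigr)
\]
vanishes on $\range\Pi$. Thus $\|X\psi\|\le\|(I-\Pi)\psi\|$ and $|\langle\psi|X\psi\rangle|\le\|(I-\Pi)\psi\|^2$. The last quantity is at most the right side of \eqref{TV}, which proves \eqref{TV}.

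By Proposition~\ref{prop:geom}, as $\eps\to0$ we can let $O_\ell^-$ increase to $\inte\Delta_\ell$ and let $O_\ell^+$ decrease to $\overline{\Delta_\ell}$. Admissibility then gives $\Pi\to I$, and \eqref{born} follows. Finally, $V_0=V_0\prod_\ell Q_\Sigma(O_\ell^-)$, and $V_0$ fixes the range of $\prod_\ell Q_\Sigma(O_\ell^+)$. Both products tend to $P_\Sigma(M(0))$, and hence so does $V_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:IL}}

We now assume factorization and (IL), but neither (PL) nor (HPL). Both kinds of detection error can occur, and we bound them in terms of $p_\eps$.

\subsubsection{Missed Particles}

\begin{prop}\label{prop:miss2}
If the detectors of patch $\ell$ cover the compact set $K$ and $Q_\Sigma(K)\psi=0$, then $\langle\psi|Z_\ell^\eps\psi\rangle\le p_\eps\|\psi\|^2$.
\end{prop}

\begin{proof}
Put $K_k=K\cap\{t>t_k\}$, so that $K_{\kappa-1}=K$ and $K_m=\emptyset$. The set
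\[
\Xi_k=\bigl(\Sigma\cap\{t>t_k\}\bigr)\cup\bigl(\Sigma_{t_k}\cap J^+(\Sigma)\bigr)
\]
is a Cauchy surface: an inextendible causal curve meets it exactly at the later of its intersections with $\Sigma$ and $\Sigma_{t_k}$. It contains the disjoint sets $K_k$ and $B_k$. By the covering property, $K_{k-1}\subseteq D(K_k\cup B_{k\ell})$. So Proposition~\ref{prop:incl} gives
\[
\sA_\Sigma(K_{k-1})\subseteq\sA_{\Xi_k}(K_k\cup B_{k\ell}).
\]
Given $Y\in\sA_\Sigma(K)$ with $0\le Y\le I$, we can thus define $Y_{\kappa-1}=Y$ and
\[
Y_k=\EEE_{B_{k\ell}}Y_{k-1}\in\sA_{\Xi_k}(K_k)=\sA_\Sigma(K_k),
\]
where the partial expectation is taken on $\Xi_k$. Each $Y_k$ is positive and commutes with all $Q(B_{k\ell'})$. The last one is a scalar $\lambda(Y)I$. Since all maps involved are linear and unital, $\lambda(I-Y)=1-\lambda(Y)$.

Store the results of the other patches in an auxiliary tensor factor. That is, let
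\[
N_k\psi=\sum E_k(s_k)\cdots E_\kappa(s_\kappa)\psi\otimes|s_\kappa,\dots,s_k\rangle,
\]
summed over the partial records without a click in patch $\ell$, and let $N_{\kappa-1}=I$. Then $N_m^*N_m=Z^\eps_\ell$ and $N_k=W_kQ(B_{k\ell})N_{k-1}$. Here $W_k$ is the isometry that records the other detectors at step $k$. It commutes with $Y_k$, where we omit identity factors from the notation.

We show by induction that $N_kYN_k^*\le Y_k$. Using \eqref{E},
\begin{align*}
N_kYN_k^*&\le W_k\,Q(B_{k\ell})Y_{k-1}Q(B_{k\ell})\,W_k^*=W_k\,Y_kQ(B_{k\ell})\,W_k^*\\
&\le W_kY_kW_k^*=Y_k^{1/2}W_kW_k^*Y_k^{1/2}\le Y_k .
\end{align*}
So $\|N_mY\|^2\le\lambda(Y)$ if $Y$ is a projection. Apply this to $Q_\Sigma(K)$ and to $I-Q_\Sigma(K)$:
\[
\|N_m(I-Q_\Sigma(K))\|^2\le1-\|N_mQ_\Sigma(K)\|^2\le1-\|N_m\Omega_\Sigma\|^2\le p_\eps .\qedhere
\]
\end{proof}

\subsubsection{False Clicks}

One detector may extend over both an occupied and an empty region. A click caused by the former changes what is measured in the latter. The next bound shows that the resulting error grows at most linearly with the number of \emph{clicking steps}, that is, steps with $s_k\ne0$.

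\begin{prop}\label{prop:false2}
Let $G\subseteq\Sigma$ be open or compact. Let $\mathcal E_n(G)$ be the set of records in which a detector contained in $D(G)$ clicks at one of the first $n$ clicking steps. Then for $\psi\in\range Q_\Sigma(G)$,
\[
\sum_{s\in\mathcal E_n(G)}\|V_s\psi\|^2\le n\,p_\eps\|\psi\|^2 .
\]
\end{prop}

\begin{proof}
Let $\|\psi\|=1$ and abbreviate $E_k=E_k(s_k)$. Telescoping gives
\[
V_s=E_mF_m\cdots E_\kappa F_\kappa+\sum_{j=\kappa}^mX_{j,s},\qquad X_{j,s}=E_m\cdots E_j(I-F_j)E_{j-1}F_{j-1}\cdots E_\kappa F_\kappa .
\]
Let $s\in\mathcal E_n(G)$, and let $j_*$ be a step as in the definition of this set. Then $E_{j_*}F_{j_*}=0$, so the first term and all $X_{j,s}$ with $j>j_*$ vanish. Also $X_{j,s}=0$ if $s_j=0$, because $E_j(0)\le F_j$. At most $n$ terms remain, and so
\[
\|V_s\psi\|^2\le n\sum_j\|X_{j,s}\psi\|^2 .
\]
By \eqref{split},
\[
X_{j,s}=E_m\cdots E_j\;E^\out_{j-1}\cdots E^\out_\kappa\;(I-F_j)F_{j-1}\cdots F_\kappa .
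\]
Summing over all records, and then over $j$, we obtain
\[
\sum_j\sum_s\|X_{j,s}\psi\|^2=\sum_j\|(I-F_j)F_{j-1}\cdots F_\kappa\psi\|^2=1-\|F_m\cdots F_\kappa\psi\|^2 .
\]
All $F_k$ lie in $\sA_\Sigma(G)$ by Proposition~\ref{prop:incl}. So by \eqref{vac} we may replace $\psi$ by $\Omega_\Sigma$ on the right. Finally, \eqref{split} and $E_k(0)=E_k(0)F_k$ give $V_0=V_0^\out F_m\cdots F_\kappa$. Hence $\|F_m\cdots F_\kappa\Omega_\Sigma\|^2\ge1-p_\eps$.
\end{proof}

\subsubsection{The Number of Clicks}

\begin{prop}\label{prop:tight}
Assume (R) and $p_\eps\to0$. For a unit vector $\psi$, let $h_\eps(n)$ be the probability of more than $n$ clicking steps. Then $\lim_{n\to\infty}\limsup_{j\to\infty}h_{\eps_j}(n)=0$ for every sequence $\eps_j\to0$.
\end{prop}

\begin{proof}
For $x\in\Sigma$, let $d_\eps(x)$ be the number of steps $k$ for which $J^+(x)$ meets $\overline{B_k^*}$.

\medskip\noindent\underline{Claim.} If $x$ is regular, then $d(x):=\limsup_jd_{\eps_j}(x)$ is finite.

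\medskip\noindent\underline{Proof of the claim.} Otherwise, along a subsequence, there are points $y_j\in J^+(x)\cap\overline{B^*_{k_j}}$ with $(t(y_j)-t(x))/\eps_j\to\infty$. There are also $z_j\in\Sigma\cap J^-(y_j)$ with $t(y_j)-t(z_j)\le\eps_j$. Every limit point of $(y_j)$ lies in $\Sigma\cap J^+(x)=\{x\}$. So $y_j\to x$, and $z_j\to x$ by (C3).

Take coordinates $u$ centered at $x$ in which the tangent hyperplane is $\{u^0=0\}$ and $u^0$ increases to the future. Both $du^0$ and $dt$ are timelike near $x$. So in a small causally convex neighborhood there is a constant $c$ such that $y\in J^+(z)$ implies
\[
|y-z|\le c\,(u^0(y)-u^0(z))\quad\text{and}\quad|y-z|\le c\,(t(y)-t(z)).
\]
Since $u^0(z_j)=o(|z_j|)$, this gives
\[
|y_j|\le c\,u^0(y_j)\le c\,u^0(z_j)+c^2\eps_j\le o(|y_j|+\eps_j)+c^2\eps_j .
\]
Hence $|y_j|=O(\eps_j)$, so $t(y_j)-t(x)=O(\eps_j)$, a contradiction.\hfill$\square$

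\medskip
Choose a random set $\Theta$ of steps by including each independently with probability $1/n$. Let $G_\Theta$ be the compact set $\Sigma\cap\bigcup_{k\in\Theta}J^-(\overline{B_k^*})$. All detectors of the steps in $\Theta$ lie in $D(G_\Theta)$. Split $\psi$ into $Q_\Sigma(G_\Theta)\psi$ and the rest, and apply Proposition~\ref{prop:false2} to the first part:
\[
\sum_{s\in\mathcal E_n(G_\Theta)}\|V_s\psi\|^2\le2np_\eps+2\,\Prob^\psi_\Sigma(\exists(G_\Theta)).
\]
Now average over $\Theta$. A record with more than $n$ clicking steps belongs to $\mathcal E_n(G_\Theta)$ with probability at least $1-(1-1/n)^n>1/2$. A point $x$ belongs to $G_\Theta$ with probability at most $d_\eps(x)/n$. Therefore
\[
h_\eps(n)\le4np_\eps+4\int\min\Bigl\{1,\frac1n\sum_{x\in q}d_\eps(x)\Bigr\}\,\Prob^\psi_\Sigma(dq).
\]
By Fatou's lemma, $\limsup_jh_{\eps_j}(n)$ is at most the last term with $d$ in place of $d_\eps$. By (R) and the claim, $\sum_{x\in q}d(x)$ is almost surely finite. So that term tends to zero as $n\to\infty$.
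\end{proof}

\subsubsection{The Limit $\eps\to0$}

\begin{proof}[Proof of Theorem~\ref{thm:IL}]
If \eqref{born} holds, then $p_\eps\to0$: take $L=0$ and the state $\Omega_\Sigma$. Conversely, assume $p_\eps\to0$. We show that, for each $\ell$,
\begin{align}
\langle\psi|Z_\ell^\eps\psi\rangle&\to0&&\text{for }\psi\in\ker Q_\Sigma(\Delta_\ell),\label{lim1}\\
\langle\psi|(I-Z_\ell^\eps)\psi\rangle&\to0&&\text{for }\psi\in\range Q_\Sigma(\Delta_\ell).\label{lim2}
\end{align}
It suffices to treat dense sets of vectors.

By admissibility, the kernels of $Q_\Sigma(K)$, with $K\subseteq\inte\Delta_\ell$ compact, have dense union in $\ker Q_\Sigma(\Delta_\ell)$. So \eqref{lim1} follows from Propositions~\ref{prop:geom} and \ref{prop:miss2}.

For \eqref{lim2} we may likewise assume that $\psi$ is a unit vector in $\range Q_\Sigma(O)$ for some open $O\supseteq\overline{\Delta_\ell}$. For small $\eps$, the detectors of patch $\ell$ are confined to $O$. Proposition~\ref{prop:false2} then gives
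\[
\langle\psi|(I-Z_\ell^\eps)\psi\rangle\le np_\eps+h_\eps(n)
\]
for every $n$. Under (R), Proposition~\ref{prop:tight} yields \eqref{lim2}.

If instead the patches have disjoint closures, shrink $O$ so that it is disjoint from an open neighborhood $O'$ of the other closures. For small $\eps$, the projections of patch $\ell$ lie in $\sA_\Sigma(O)$, and all others lie in $\sA_\Sigma(O')$. These algebras commute, so $Z^\eps_\ell=N^*N\in\sA_\Sigma(O)$ with $N=Q(B_{m\ell})\cdots Q(B_{\kappa\ell})$. By \eqref{vac},
\[
\langle\psi|Z_\ell^\eps\psi\rangle=\langle\Omega_\Sigma|Z_\ell^\eps\Omega_\Sigma\rangle\ge1-p_\eps ,
\]
and \eqref{lim2} holds in this case too.

Finally, let $\psi\in\range P_\Sigma(M(L))$. By \eqref{lim1} and \eqref{lim2}, the probability of an outcome other than $L$ tends to zero. Since $0\le T^\eps(L')\le I$, this gives $T^\eps(L')\psi\to\delta_{LL'}\psi$. These ranges span $\Hilbert$, so \eqref{born} follows.
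\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BR}]
Put $\phi_{\kappa-1}=\Omega_\Sigma$ and $\phi_k=Q(B_k^*)\phi_{k-1}$. The decomposition
\[
\Omega_\Sigma-\phi_k=(I-Q(B^*_k))\Omega_\Sigma+Q(B^*_k)(\Omega_\Sigma-\phi_{k-1})
\]
is orthogonal. By induction and (BR),
\[
\|\Omega_\Sigma-V_0\Omega_\Sigma\|^2\le c\sum_k\vol(R_k),\qquad R_k=J^-(B_k^*)\cap J^+(\Sigma).
\]

Let $\Sigma$ be the graph of the 1-Lipschitz function $f$. The height $t-f(\boldsymbol x)$ does not decrease along future-directed causal curves, and it is at most $2\eps$ on $B_k$. So all $R_k$ lie in the layer $0\le t-f\le2\eps$. They also lie in a fixed compact set. Their union therefore has volume $O(\eps)$.

Let $\delta_\eps$ be the supremum of $t(y)-t(z)$ over detector points $y$ and points $z\in\Sigma\cap J^-(y)$. By Proposition~\ref{prop:geom} and (C1), limits of such pairs are causally related points of $\Sigma$, which must coincide. So $\delta_\eps\to0$. Since $t_k-\delta_\eps\le t\le t_k$ on $R_k$, each point lies in at most $\delta_\eps/\eps+1$ of the $R_k$. Hence $\sum_k\vol(R_k)=O(\delta_\eps+\eps)$, and $p_\eps\to0$.
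\end{proof}

\section{Conclusions and Outlook}\label{sec:concl}

The curved Born rule needs neither a modified collapse rule nor both locality hypotheses. Under (PL) it always holds, and the horizontal evolution determines the distribution on every Cauchy surface. Under (IL) its validity is decided by one state, the vacuum.

Three things are not proved here. First, Theorem~\ref{thm:ext} constructs the PVMs $P_\Sigma$, but not a tensor factorization over regions of $\Sigma$, and it does not assert absolute continuity. It thus answers the existence question of \cite[Sec.~1.2.4]{LT} only for (PL). Second, for touching patches Theorem~\ref{thm:IL} uses (R). This follows from axiom (i) of \cite{LT}, but we do not know whether it can be omitted. Third, like \cite{LT,LiT}, we take ideal detectors on horizontal surfaces for granted. Theories that have no projection-valued configuration observable are not covered.

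\end{document}
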